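# The coorbit theorem for dual pairs from two inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a half-page proof of the main theorem of Christensen and Ólafsson's *Coorbit spaces for dual pairs*, under its original hypotheses. If $R$ is the image of the coorbit space under the voice transform and $Y_u$ is the reproducing kernel space, the theorem follows from $\overline R\subseteq Y_u\subseteq R$. Each inclusion is a one-line calculation. We also show by counterexamples that none of the five conditions on the analyzing vector can be omitted.

## 1. The theorem

We use the setting of [1, §2]. Numbering in cited papers refers to their arXiv versions.

Let $G$ be a locally compact group with identity $e$ and left Haar measure $dx$. Functions equal almost everywhere are identified (locally almost everywhere, if $G$ is not $\sigma$-compact). Let $Y$ be a Banach space of measurable functions on $G$ such that:

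- each left translation $\ell_yF(x)=F(y^{-1}x)$ is a continuous operator on $Y$;
- convergence in $Y$ implies local convergence in measure.

Let $S$ be a Fréchet space, and let $S^*$ be its conjugate dual with the weak topology $\sigma(S^*,S)$. Assume that $S$ is continuously embedded in $S^*$ with dense image. Let $\pi$ be a continuous representation of $G$ on $S$, with contragredient $\langle\pi^*(x)\phi,v\rangle=\langle\phi,\pi(x^{-1})v\rangle$.

Fix $u\in S$ and put
$$
W\phi(x)=\langle\phi,\pi(x)u\rangle,\qquad K=Wu,\qquad (F*K)(y)=\int_G F(x)K(x^{-1}y)\,dx .
$$
Every $W\phi$ is continuous. Define
$$
Y_u=\{F\in Y: F=F*K\},\qquad \operatorname{Co}Y=\{\phi\in S^*:W\phi\in Y\},\qquad \|\phi\|=\|W\phi\|_Y .
$$

**Theorem 1** (Christensen–Ólafsson [1, Theorem 2.3]). *Suppose that $u\neq0$ is cyclic and that the following hold.*

- **(R1)** *$Wv*K=Wv$ for every $v\in S$.*
- **(R2)** *The functional $\Lambda(F)=\int_G F(x)K(x^{-1})\,dx$ is continuous on $Y$.*
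- **(R3)** *For each $F\in Y_u$, the map $v\mapsto\int_G F(x)\langle\pi^*(x)u,v\rangle\,dx$ is an element of $S^*$, denoted $\pi^*(F)u$.*
- **(R4)** *The map $\phi\mapsto\int_G\langle\phi,\pi(x)u\rangle\langle\pi^*(x)u,u\rangle\,dx$ is weakly continuous on $S^*$.*

*Then:*

- **(a)** *$W\phi*K=W\phi$ for every $\phi\in\operatorname{Co}Y$;*
- **(b)** *$\operatorname{Co}Y$ is a $\pi^*$-invariant Banach space;*
- **(c)** *$W$ intertwines $\pi^*$ and left translation;*
- **(d)** *$\operatorname{Co}Y=\{\pi^*(F)u:F\in Y_u\}$;*
- **(e)** *$W:\operatorname{Co}Y\to Y_u$ is an isometric isomorphism.*

## 2. The proof

The definitions and the left invariance of $dx$ give
$$
W\pi^*(y)=\ell_yW,\qquad (F*K)(y)=\Lambda(\ell_{y^{-1}}F),\qquad \langle\pi^*(x)u,\pi(y)u\rangle=K(x^{-1}y). \tag{1}
$$
The first identity is (c). It shows that $\operatorname{Co}Y$ and its image $R=W(\operatorname{Co}Y)$ are invariant. The third, at $y=e$, identifies the functional in (R4) as $\Lambda\circ W$. So both sides of
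$$
\Lambda(W\phi)=W\phi(e) \tag{2}
$$
are weakly continuous in $\phi$. By (R1) they agree on the dense subspace $S$, hence on $S^*$.

We claim that, with closure taken in $Y$,
$$
\boxed{\ \overline R\ \subseteq\ Y_u\ \subseteq\ R.\ } \tag{3}
$$

*First inclusion.* Let $F_n=W\phi_n\in R$ converge to $F$ in $Y$. Apply (2) to the translates of $F_n$ and use (R2). For every $y\in G$,
$$
F_n(y)=\Lambda(\ell_{y^{-1}}F_n)\longrightarrow\Lambda(\ell_{y^{-1}}F)=(F*K)(y). \tag{4}
$$
Since also $F_n\to F$ locally in measure, $F=F*K$.

*Second inclusion.* If $F\in Y_u$, then (R3) and the third identity in (1) give
$$
W(\pi^*(F)u)=F*K=F. \tag{5}
$$
Hence $F\in R$.

By (3), $R=Y_u$, and this space is closed in $Y$. The map $W$ is injective, because $u$ is cyclic and a continuous function that vanishes almost everywhere is zero. Thus $W$ is an isometry of $\operatorname{Co}Y$ onto the Banach space $Y_u$, and by (5) its inverse is $F\mapsto\pi^*(F)u$. This gives (a), (b), (d) and (e). A constant sequence in (4) shows that (a) holds at every point. ∎

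**Remark 2.** After (2) has been established, it is used only for $\phi\in\operatorname{Co}Y$. So (R1) and (R4) may be replaced by (2) on $\operatorname{Co}Y$. Compare [4, Proposition 2.6(d)], which assumes the reproducing formula on the coorbit space. The proof also applies verbatim to quasi-Banach $Y$, with "quasi-Banach" in (b).

## 3. Previous proofs and what is new

The correspondence between coorbit spaces and reproducing kernel spaces is due to Feichtinger and Gröchenig [3], for integrable irreducible unitary representations. Christensen and Ólafsson removed integrability, irreducibility and unitarity. They first stated a version requiring $F\mapsto F*K$ to be bounded on $Y$ [2], and then proved Theorem 1 in [1].

The later treatments known to me are the following.

- Dahlke et al. [4, §2] prove a version for unitary representations of second countable groups. They first prove that the reproducing kernel space is closed (Proposition 2.2). They then treat synthesis (Proposition 2.4), reconstruction (Lemma 2.5) and the correspondence (Proposition 2.6).
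- Christensen, Gröchenig and Ólafsson [5] quote the theorem from [1]. Christensen, Darweesh and Ólafsson [6] reduce their projective version to it.
- Van Velthoven and Voigtlaender [7] simplify and extend coorbit theory for integrable representations. That setting does not cover Theorem 1.

The simplest earlier proof I know at full strength is therefore the original one. It has five separate stages:

1. a lemma that $Y_u$ is closed, using an almost everywhere convergent subsequence and a three-term estimate;
2. a proof of the reproducing formula at each point of $G$, using nets;
3. a Cauchy sequence argument for completeness of $\operatorname{Co}Y$, using the calculation (5);
4. a proof of surjectivity, using (5) again;
5. a proof of (d), using (5) a third time and cyclicity a second time.

**The new step is to compare $Y_u$ directly with the closure of the range.** The only preparation this needs is the scalar identity (2). The single line (4) then both translates this identity over $G$ and passes it to limits in $Y$. The conclusions of all five stages follow together from (3) and (5). No auxiliary lemma, subsequence or Cauchy sequence is needed.

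The ingredients, namely weak density, continuity of $\Lambda$, cyclicity and the calculation (5), are those of [1], whose proof is already elementary. The simplification lies in the structure and length of the argument rather than in a new tool. The next proposition, which is new as far as I know, shows that one cannot simplify further by discarding a condition on $u$.

## 4. No condition on the analyzing vector can be omitted

Sections 4 and 5 are not needed for the proof of Theorem 1.

**Proposition 3.** *Theorem 1 becomes false if any one of cyclicity, (R1), (R2), (R3), (R4) is omitted. This is so even for countable discrete $G$ and Banach $S$.*

When (R2) is omitted, the condition $F=F*K$ includes absolute convergence of the convolution.

*Proof.* In the first four examples, $G=\mathbb Z$ acts by shifts, the pairing is the usual one for sequences, and $\delta$ is the unit sequence at $0$.

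**Without cyclicity.** Take $S=S^*=\ell^2\oplus\ell^2$, $u=(\delta,0)$ and $Y=\ell^2$. Then $W(\phi_1,\phi_2)=\phi_1$ and $K=\delta$. Conditions (R1)–(R4) hold, but $W$ is not injective.

**Without (R1).** Take $S=S^*=Y=\ell^2$ and $u=2\delta$. Then $K=4\delta$ and $Y_u=\{0\}$. The other conditions hold, but (a) fails.

**Without (R3).** Take $S=S^*=\ell^2$, $u=\delta$ and $Y=\ell^\infty$. The other conditions hold, but $\operatorname{Co}Y$ is $\ell^2$ with the supremum norm, which is incomplete.

**Without (R4).** Take
$$
S=\Big\{v:\sum_n2^{|n|}|v(n)|<\infty\Big\},\qquad S^*=\Big\{\phi:\sup_n 2^{-|n|}|\phi(n)|<\infty\Big\}.
$$
Let $k\in\ell^2$ be the sequence whose Fourier series is the indicator of a half circle. Embed $S$ in $S^*$ by $jv=v*k$. Elements of $S$ have real-analytic Fourier series, so $j$ is injective. Since $\langle jv,w\rangle=\overline{\langle jw,v\rangle}$, no nonzero $w\in S$ annihilates $jS$. Hence $jS$ is weakly dense.

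Take the cyclic vector $u=\delta$ and $Y=\ell^2$. Then $W\phi=\phi$ and $K=k$. The identity $k*k=k$ gives (R1). The Cauchy–Schwarz inequality gives (R2). It also gives (R3), because $\langle\pi^*(n)ju,v\rangle=\overline{(v*k)(n)}$. But (a) fails for the sequence $\phi=\delta\in S^*$.

**Without (R2).** Let $\Gamma$ be the symmetric group on three letters. Let $\rho$ be its irreducible unitary representation on $\mathbb C^2$, with orthonormal basis $e_1,e_2$. Give $\Gamma$ total Haar measure $2$, so that Schur orthogonality reads
$$
\int_\Gamma(a,\rho(\gamma)e_1)\,(\rho(\gamma)b,c)\,d\gamma=(a,c)\,(b,e_1). \tag{6}
$$
Put $k(n)=(1+|n|)^{-2}$. One of $|n|$ and $|m-n|$ is at least $|m|/2$, so $k*k\le 8\|k\|_1\,k$.

Let $S$ consist of the sequences $v:\mathbb Z\to\mathbb C^2$ with $|v(n)|/k(n)\to0$, normed by $\sup|v|/k$. Then $S^*=\{\phi:\sum k|\phi|<\infty\}$. The group $G=\mathbb Z\times\Gamma$ acts by
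$$
\pi(m,\gamma)v(n)=\rho(\gamma)v(n-m),
$$
and $\pi^*$ is given by the same formula.

Embed $S$ in $S^*$ by $jv=v+(v(0),e_1)\,k\,e_2$. This map is continuous and injective. (It is not equivariant, which Theorem 1 does not require.) Put $u=\delta e_1$ and $\psi=ju=\delta e_1+ke_2$, so that $k\le|\psi|\le2k$. The range of $j$ contains $\psi$ and every finitely supported $v$ with $(v(0),e_1)=0$. It is therefore dense.

We have $W\phi(m,\gamma)=(\phi(m),\rho(\gamma)e_1)$. By (6),
$$
\max_\gamma|W\phi(m,\gamma)|\asymp|\phi(m)|,\qquad\text{and in particular}\qquad \max_\gamma|K(m,\gamma)|\asymp k(m). \tag{7}
$$
So $W$ is injective and $u$ is cyclic. For every $\phi\in S^*$, the integral $\Lambda(W\phi)$ converges absolutely, and (6) gives
$$
\Lambda(W\phi)=\sum_m(\phi(m),e_1)\,(\psi(-m),e_1)=\langle\phi,u\rangle .
$$
This proves (R4), and (R1) follows by translation.

Suppose $F*K$ converges absolutely. Summing over the six points $(0,\gamma)$ and using (7) gives $\sum_{m,\gamma}k(m)|F(m,\gamma)|<\infty$. Moreover,
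$$
|\langle\pi^*(m,\gamma)\psi,v\rangle|\le2\|v\|_S\,(k*k)(m)\le16\|k\|_1\|v\|_S\,k(m).
$$
Hence (R3) holds for any $Y$.

Finally, take $Y=\{F:\sup_{m,\gamma}k(m)|F(m,\gamma)|<\infty\}$. By (7), $\operatorname{Co}Y$ is $S^*$ with a norm equivalent to $\sup k|\phi|$. This is a copy of $\ell^1$ with the supremum norm, so (b) fails. ∎

## 5. The Bergman example

Reducing the argument to (2) also shortens the principal application in [1]. There, (2) is the mean value property.

Let $G\subset\mathrm{SU}(1,1)$ be the $ax+b$ group of [1, §4]. Its elements are matrices $x=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix}$ with $\operatorname{Re}\alpha>0$. The map $x\mapsto z_x=\beta/\bar\alpha$ is a bijection onto the unit disc $\mathbb D$, and $|\alpha|^{-2}=1-|z_x|^2$.

Fix $s>1$, and let $dA$ be area measure of total mass one. Normalize Haar measure to correspond to $(s-1)(1-|z|^2)^{-2}dA$. Let $S$ and $S^*$ be the spaces of power series with rapidly decreasing and polynomially bounded coefficients, respectively. They are paired by
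$$
\langle f,v\rangle=\sum_{n\ge0}\frac{n!\,\Gamma(s)}{\Gamma(s+n)}\,f_n\overline{v_n}.
$$
The discrete series representation
$$
\pi(x)v(z)=\alpha^{-s}(1-\overline{z_x}z)^{-s}\,v(x^{-1}\cdot z)
$$
acts continuously on $S$ and preserves this pairing. Take $u=1$ and $Y=\{F:|\alpha|^rF\in L^p(G)\}$. Up to a constant factor in the norm, this is the space $L^p_r$ of [1].

**Corollary 4** ([1, Theorems 4.3 and 4.5]). *Let $1\le p<\infty$ and $2-s<r+2/p<s$, and put $\sigma=(s-r)p/2>1$. Then (a)–(e) hold. Moreover, $\operatorname{Co}Y$ is the Bergman space*
$$
A^p_\sigma=\Big\{f\in\mathcal O(\mathbb D):\int_{\mathbb D}|f|^p(1-|z|^2)^{\sigma-2}dA<\infty\Big\},
$$
*with a proportional norm.*

*Proof.* Expanding $\pi(x)u$ by the binomial series gives, for every $f\in S^*$,
$$
Wf(x)=\bar\alpha^{-s}f(z_x),\qquad \|Wf\|_Y^p=(s-1)\int_{\mathbb D}|f|^p(1-|z|^2)^{\sigma-2}dA .
$$
(These formulas also underlie [1] and [5].) Hence $u$ is cyclic and $\operatorname{Co}Y=S^*\cap A^p_\sigma$.

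If $f\in A^p_\sigma$, the sub-mean value inequality gives $|f(z)|\le C(1-|z|)^{-\sigma/p}$. Cauchy's estimate on the circle $|z|=1-1/(n+2)$ then gives $|f_n|\le C'(n+2)^{\sigma/p}$. Thus $A^p_\sigma\subseteq S^*$.

Next, $K(x^{-1})=\alpha^{-s}$ and $|\langle\pi^*(x)u,v\rangle|=|Wv(x)|\le|\alpha|^{-s}\sup_{\mathbb D}|v|$. The inequality $2-s<r+2/p$ implies $|\alpha|^{-s-r}\in L^{p'}(G)$, where $p'$ is the conjugate exponent. So Hölder's inequality gives (R2) and (R3).

For $f\in\operatorname{Co}Y$, the integral $\Lambda(Wf)$ therefore converges absolutely, and
$$
\Lambda(Wf)=(s-1)\int_{\mathbb D}f(z)(1-|z|^2)^{s-2}dA=f(0)=Wf(e).
$$
Remark 2 now applies. ∎

It matters here that (2) is needed only on $\operatorname{Co}Y$. For $f=(1-z)^{-s}\in S^*$, the last integral does not converge absolutely. Verifying (R4) on all of $S^*$ thus requires improper integrals, as in [6, §§3–4]. The argument above avoids them.
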